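# Non-archimedean Gromov compactness and quantum K-invariants: arbitrary ground fields and non-Kähler surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porta and Yu constructed quantum K-invariants of smooth proper rigid spaces with a Kähler structure, over discretely valued fields of residue characteristic zero. We prove the underlying compactness theorem over every non-archimedean field, under a weaker Kähler condition. For smooth proper surfaces we prove it with no further hypothesis. We obtain quantum K-invariants, with all their properties, over every non-archimedean field of characteristic zero, and in characteristic $p$ for classes of volume less than $p$. An example shows that in dimension three some hypothesis is necessary.

## 1. Introduction

Let $k$ be a complete, nontrivially valued non-archimedean field, and let $X$ be a proper rigid space over $k$.

### Previous results

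Yu [Yu, Theorem 1.3] proved that the stack of stable maps to $X$ of bounded degree is proper, under three assumptions:

- $k$ is discretely valued;
- the residue field has characteristic zero;
- $X$ has a Kähler structure on a simple normal crossings (snc) formal model.

Under the same assumptions, Porta and Yu [PY, Theorem 1.3] defined the quantum K-invariants of a smooth $X$ and proved the analogues of Lee's axioms [Le]. Their later work on Gromov–Witten invariants again relies on a formal Deligne–Mumford model of the moduli stack, available in residue characteristic zero [PY3, §2]. To my knowledge these are the most general results for non-algebraic $X$.

The difficulty in residue characteristic $p$ is that stable maps can have inseparable reductions. The formal moduli stack is then in general neither Deligne–Mumford nor tame.

### New results

**Theorem A.** Let $k$ and the proper space $X$ be arbitrary. The stack $\overline M_{g,n}(X)$ has finite diagonal and a smooth cover by partially proper rigid spaces. An open and closed substack $N$ is proper if and only if it is quasi-compact. This holds whenever the reductions of the $\bar k$-points of $N$, in some formal model of $X$, form a bounded family.

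A *curve in $X$* means a geometrically integral closed curve defined over a finite extension of $k$ inside $\bar k$. A **volume** is a function $w$ from curves in $X$ to $\mathbb R_{\ge1}$, extended linearly to cycles, such that $w(f):=w(f_*[C])$ is constant on the $\bar k$-points of each connected family of stable maps $f\colon C\to X$. It is **taming** if $\overline M_{g,n}(X)_{w\le A}$ is proper for all $g,n,A$.

Call $X$ **weakly Kähler** if, after a finite extension of $k$, it has an admissible formal model with the following property. Each irreducible component $D$ of the reduced special fibre carries an ample real class $\omega_D$, and $\omega_D-\omega_{D'}$ is numerically trivial on $D\cap D'$.

The model may have arbitrary singularities. The curvature of a Kähler structure gives such classes [Yu, §3]. So does any model with projective special fibre.

**Theorem B.** Over any $k$, the space $X$ has a taming volume in each of the following cases:

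1. $X$ is weakly Kähler;
2. $X$ is smooth of dimension at most two.

Case 2 is new even over $\mathbb C((t))$: it includes Hopf surfaces with no Kähler structure (§9).

Now let $X$ be smooth with a taming volume $w$. Curve classes are taken in any quotient of the group of 1-cycles in which $f_*[C]$ is constant in connected families and through which $w$ factors. In the setting of [PY] one may use their group $A(X)$, by [PY, Remark 7.7].

Let $(\tau,\beta)$ be a stable modular graph with a class $\beta(v)$ at each vertex. Call it **tame** if $\operatorname{char}k=0$, or if $\operatorname{char}k>w(\beta(v))$ for every $v$. There is no condition on the residue characteristic. Let $\mathrm{st}\colon\mathbb R\overline M(X,\tau,\beta)\to\overline M_\tau$ be the stabilization map on the derived stack of stable maps.

**Theorem C.** For tame $(\tau,\beta)$, the map $\mathrm{st}$ is proper, has finite coherent cohomological dimension, and $\mathrm{st}_*$ preserves perfect complexes. Hence
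$$K_{\tau,\beta}(a)=\mathrm{st}_*\Big(\bigotimes_i\mathrm{ev}_i^*a_i\Big)\in K_0(\overline M_\tau)$$
is defined for $a=\bigotimes a_i$, with one class $a_i\in K_0(X)$ for each tail. These invariants have the five properties of [PY, Theorem 1.3]:

1. *Mapping to a point.* Let $\tau$ be connected, let $\pi$ be the universal curve over $\overline M_\tau$, and let $p_1,p_2$ be the projections of $X\times\overline M_\tau$. Then
$$K_{\tau,0}(a)=p_{2*}\big(p_1^*(\textstyle\prod a_i)\cdot\lambda_{-1}((T_X\boxtimes R^1\pi_*\mathcal O)^\vee)\big).$$
2. *Products.* $K_{\tau_1\sqcup\tau_2,\beta_1\sqcup\beta_2}(a\otimes b)=K_{\tau_1,\beta_1}(a)\boxtimes K_{\tau_2,\beta_2}(b)$.
3. *Cutting edges.* If $\sigma$ is obtained by cutting an edge of $\tau$, then $K_{\tau,\beta}(a)=K_{\sigma,\beta}(a\otimes\Delta_*\mathcal O_X)$ on $\overline M_\tau=\overline M_\sigma$.
4. *Forgetting tails.* If $\Phi\colon\overline M_\tau\to\overline M_\sigma$ forgets a tail, then $K_{\tau,\beta}(a\otimes\mathcal O_X)=\Phi^*K_{\sigma,\beta}(a)$.
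5. *Contracting edges.* Let $\Phi\colon\overline M_\tau\to\overline M_\sigma$ come from contracting an edge $e$, and let $\Omega\colon\overline M_{\tilde\sigma}\to\overline M_\sigma$ forget some extra tails. Then
$$\Phi^*\Omega_*K_{\tilde\sigma,\beta}(a)=\sum_{l\ge1}(-1)^{l+1}\sum_{(\tau',\beta')}\Psi_*K_{\tau',\beta'}(a).$$
The inner sum is over the ways of replacing $e$ by a chain of $l$ edges and distributing $\beta$ and the extra tails, as in [PY, §5.5]. The term $\Psi_*K_{\tau',\beta'}$ means the pushforward from $\mathbb R\overline M(X,\tau',\beta')$ to $\overline M_\tau$.

In particular, every smooth proper surface over $\mathbb Q_p$ or $\mathbb C_p$ has quantum K-invariants in all genera and all classes. The dimension bound in Theorem B(2) is sharp.

**Theorem D.** Over every $k$ there is a smooth proper threefold $X$ and a connected component of $\mathbb R\overline M_{0,3}(X)$ on which $H^0(\mathcal O)$ is infinite-dimensional. Thus $X$ has no taming volume, and the formula of Theorem C fails to define a K-class for any choice of curve classes.

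As in [Yu], we use formal families of stable maps, but only to verify a valuative criterion. Absence of boundary and bounded cohomological dimension are proved on the generic fibre, where the stabilizers of the special fibre play no role. I make no claim about invariants of non-tame classes in characteristic $p$.

## 2. Conventions and quoted results

Rigid spaces are regarded as adic spaces, and surjectivity refers to all points. A stack is quasi-compact if an affinoid surjects onto it. Fix a pseudo-uniformizer $\varpi\in k^\circ$, and write $\tilde k$ for the residue field.

The letter $L$ denotes a complete algebraically closed extension of $k$. The symbol $L^+$ denotes a valuation ring with $k^\circ+L^{\circ\circ}\subset L^+\subset L^\circ$. Every point of a rigid space is the image of the closed point of some $\operatorname{Spa}(L,L^+)$. An *$L$-point* is the case $L^+=L^\circ$. We view $\bar k$-points as points over the completion of $\bar k$.

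We use Kiehl's finiteness theorem, relative rigid GAGA, formal models and flattening [BL], and formal GAGA over valuation rings [FK, Chapter I]. We also use the following facts, all valid over any $k$.

**(F1)** For a projective scheme of finite presentation over any base, stable maps of fixed genus, number of markings and degree form a proper algebraic stack with finite diagonal [AO, §2]. For a separated target of finite presentation they form an algebraic stack locally of finite presentation, by representability of Hom spaces [St, *Quot and Hilbert Spaces*].

**(F2)** A proper flat finitely presented morphism of schemes with fibres of dimension $\le1$ has a relatively ample line bundle étale locally on the base [St, *Moduli of Curves*]. The same holds for $\varpi$-adic formal schemes, since obstructions to lifting line bundles lie in $H^2=0$. In particular, a proper flat formal curve over $L^\circ$ is the completion of a projective one.

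**(F3)** If $C\to S$ is a proper flat map of rigid spaces and $X$ is separated, then $\operatorname{Hom}_S(C,X\times S)$ is a rigid space separated over $S$ (Conrad–Gabber; see [PY2, §1]).

**(F4)** A separated rigid space $H$ is *partially proper* if each $L$-point extends to $\operatorname{Spa}(L,L^+)$ for every $L^+$. Such a space is boundaryless as a Berkovich space. It is therefore covered by affinoid opens $U$, each relatively compact in another affinoid open $U'$; we write $U\Subset U'$. See [Te, §4] and [Hu, §§1.3, 8.3].

**(F5)** A rigid stack over an affinoid $S$ is proper if its diagonal is finite and it has finite smooth affinoid atlases $\{U_i\}$, $\{U_i'\}$ with $U_i\Subset_SU_i'$ [PY1, §4]. Proper maps have coherent higher direct images [PY1, Theorem 1.1]. Proper maps of derived stacks with finite coherent cohomological dimension satisfy base change and the projection formula for bounded-above coherent complexes [PY2, Theorems 1.4, 1.5].

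**(F6)** For smooth $X$, the stacks $\mathbb R\overline M(X,\tau,\beta)$ are derived lci and satisfy the geometric relations recalled in §8 [PY, Theorems 1.1, 1.2 and §5]. The restrictions on $k$ in [PY] begin only in its §7.

Let $\mathfrak M$ be the algebraic stack over $\mathbb Z$ of prestable curves of type $(g,n)$. Cover it by smooth affine charts $B\to\mathfrak M$ with projective universal curve. An analytic family of prestable curves is étale locally projective: add sections and apply [Co, §3]. By GAGA it is then algebraic. So the spaces $B_k^{\mathrm{an}}$ cover the analytic stack $\mathfrak M^{\mathrm{an}}$ of prestable curves.

Put $M=\overline M_{g,n}(X)$. By (F3), the spaces
$$H_B=M\times_{\mathfrak M^{\mathrm{an}}}B_k^{\mathrm{an}}$$
are separated rigid spaces. They form a smooth cover of $M$.

## 3. The diagonal

**Lemma 1.** Let $(C_i,f_i)$, $i=1,2$, be stable maps over $\operatorname{Sp}R$ with projective source curves. There is a finite $R$-scheme $I$ whose points over any affinoid $R$-algebra, and over any $L$-point of $\operatorname{Sp}R$, are the isomorphisms between the two stable maps. Hence $M$ has finite diagonal.

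*Proof.* By GAGA, the closed subspace $Z=C_1\times_{X_R}C_2$ of $C_1\times_RC_2$ is algebraic. Let $I$ be the closed subscheme of the scheme of pointed isomorphisms $C_1\to C_2$ on which the graph lies in $Z$. It is separated and of finite type, and it has the stated points by GAGA.

Its fibres over closed points are finite by stability. Since $R$ is Jacobson, $I$ is quasi-finite. By Zariski's main theorem, $I$ is dense and open in a finite $R$-scheme $\bar I$.

Suppose that $z\in\bar I\smallsetminus I$ is a closed point. Normalize a curve through $z$ that meets $I$, then localize and extend. We obtain a complete discrete valuation ring $V$ with residue field $\widehat{\bar k}$, and a map $\operatorname{Spec}V\to\bar I$ sending the closed point to $z$ and the generic point into $I$. It gives an isomorphism $\varphi$ between the generic fibres of $C_{1,V}$ and $C_{2,V}$. We show that $\varphi$ extends, which contradicts $z\notin I$.

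Let $\eta$ be the generic point of a component of the special fibre $C_{1,0}$ on which $f_1$ is nonconstant. The local ring at $\eta$ is a discrete valuation ring, so $\varphi$ is defined at $\eta$, and its graph there lies in $Z$. Thus $f_2\circ\varphi=f_1$ generically on that component.

It follows that $\varphi(\eta)$ is the generic point of a component on which $f_2$ is nonconstant. The two local rings are discrete valuation rings with the same fraction field, so they agree. By symmetry, $\varphi$ identifies neighbourhoods of the generic points of the nonconstant components on the two sides.

Add three corresponding sections through general points of each such component. Both curves become stable pointed curves, so $\varphi$ extends by separatedness of the moduli of stable curves. Its graph lies in $Z$ by flatness. Hence $I=\bar I$.

The last assertion follows by étale descent. ∎

## 4. Reduction, and proof of Theorem A

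Fix an admissible formal model $\mathfrak X$ of $X$. Its special fibre $X_s$ is proper. Let $M_s$ be the algebraic stack of stable maps of type $(g,n)$ to $X_s$. A family of points of $M_s$ is *bounded* if it lies in a quasi-compact open substack.

**Lemma 2.**

1. Every stable map $x$ to $X$ over $L$ is the generic fibre of a unique formal stable map to $\mathfrak X$ over $L^\circ$. Conversely, the generic fibre of a formal stable map is stable.
2. Let $V\supset\tilde k$ be a valuation ring with algebraically closed fraction field $F$. Every stable map to $X_s$ over $F$ extends uniquely to $V$.
3. The closure of a bounded subset of $M_s$ is quasi-compact.

*Proof.* (1) Let $Y\subset X_L$ be the reduced image of $x$, and let $\mathfrak Y$ be its flat closure in $\mathfrak X_{L^\circ}$. By (F2), $\mathfrak Y$ is the completion of a projective $L^\circ$-scheme $\mathcal Y$. Any formal prestable model of $x$ factors through $\mathfrak Y$ by flatness, and is algebraic by (F2) and formal GAGA.

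Existence and uniqueness now follow from (F1) for $\mathcal Y$. No field extension is needed, since $L$ is algebraically closed. The converse is openness of stability in algebraic families.

(2) The closure of the image in $X_s\times\operatorname{Spec}V$ is flat and of finite type over $V$, hence finitely presented. As $V$ is strictly henselian, it is projective by (F2). Apply (F1).

(3) A quasi-compact open substack has finitely many generic points. So it suffices to treat the closure of one point $x\in M_s(F)$, with $F$ algebraically closed.

For each valuation ring $V$ of $F/\tilde k$, the extension of $x$ to $V$ is defined over a finitely generated subalgebra of $V$. The Riemann–Zariski space is quasi-compact, so there are finitely many such subalgebras $R_i$ such that every $V$ contains one of them.

Any specialization of $x$ is realized over a valuation ring $V'$ of an algebraically closed extension of $F$. Then $V'$ contains some $R_i$. By uniqueness in (2), the specialization lies in the image of $\operatorname{Spec}R_i$. ∎

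Write $\operatorname{red}(x)\in M_s(\tilde L)$ for the special fibre in (1). It is compatible with extensions of $L$. If $x$ is nonconstant, so is $\operatorname{red}(x)$: otherwise a connected proper curve would map nonconstantly to an affinoid.

**Formal charts.** Let $M_m$ be the stack of stable maps to $\mathfrak X/\varpi^{m+1}$. Take an affine scheme $W_0$ étale over the algebraic space $M_0\times_{\mathfrak M}B$. It lifts uniquely to affine schemes $W_m$ étale over $M_m\times_{\mathfrak M}B$.

We call $\mathfrak W=\operatorname{Spf}\varprojlim\mathcal O(W_m)$ a *formal chart*. The maps $W_m\to M_m$ are smooth, and the special fibres $W_s$ of formal charts cover $M_s$. The generic fibre $T$ of $\mathfrak W$ is an affinoid, and Lemma 2(1) gives a map $T\to M$.

**Lemma 3.** Let $x$ be a stable map over $L$. Fix $L^+$ and a family of formal charts covering the closure of $\operatorname{red}(x)$. For one of these charts there is a map $\operatorname{Spa}(L,L^+)\to T$ inducing $x$ over $L$.

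*Proof.* By Lemma 2(2), $\operatorname{red}(x)$ extends over $V=L^+/L^{\circ\circ}$. Choose a chart whose image contains the image of the closed point of $\operatorname{Spec}V$. Since $V$ is strictly henselian, $\operatorname{Spec}V\to M_s$ lifts to $W_s$.

The generic point of this lift is an $\tilde L$-point of $W_s$ over $\operatorname{red}(x)$. By smoothness and Hensel's lemma, it lifts to compatible points of $W_m(L^\circ/\varpi^{m+1})$ lying over the stable model of $x$.

We obtain $\mathcal O(\mathfrak W)\to L^\circ$ whose composite to $\tilde L$ lands in $V$. It therefore lands in $L^+$. ∎

**Proof of Theorem A.** The diagonal is finite by Lemma 1.

*Step 1: $H_B$ is partially proper.* Let $h$ be an $L$-point of $H_B$, with stable map $x$ and image $b\in B(L)$. Given $L^+$, take $\operatorname{Spa}(L,L^+)\to T$ as in Lemma 3.

The space $T\times_MH_B$ is the relative analytification of the finite type $\mathcal O(T)$-scheme $\operatorname{Spec}\mathcal O(T)\times_{\mathfrak M}B$. The point $b$ and the isomorphism of source curves give an $L$-point of this scheme. By the universal property of analytification, they give a map $\operatorname{Spa}(L,L^+)\to T\times_MH_B$. Let $h'$ be its image in $H_B$.

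Over $L$, the points $h$ and $h'$ have the same image $b$ and define the same map $C_b\to X$. By Lemma 1, $(h,h',\mathrm{id})$ is an $L$-point of $H_B\times_MH_B$. It lies in the closed subspace where the images in $B$ agree and the isomorphism is the identity. That subspace is the diagonal of $H_B$. So $h'$ extends $h$.

*Step 2: quasi-compact implies proper.* The preimage of $N$ in $H_B$ is open and closed, hence partially proper. By (F4) it is covered by affinoids $U\Subset U'$. Smooth maps are open, so finitely many of the $U$ cover $N$ when $N$ is quasi-compact. Then $N$ is proper by (F5). The converse is part of the definition of properness.

*Step 3: bounded reduction implies quasi-compact.* By Lemma 2(3), the reductions of the $\bar k$-points of $N$ lie in a closed quasi-compact subset $Q\subset M_s$.

For any formal chart, the points of $T$ that lie over $N$ and specialize outside $Q$ form an open set. It contains no rigid point, so it is empty. By Lemmas 1 and 3, every $L$-point of a family in $N$ therefore has its reduction in $Q$.

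Cover $Q$ by finitely many formal charts, and let $T$ be the disjoint union of their generic fibres. Let $S\to N$ be a map from an affinoid, and let $s\colon\operatorname{Spa}(L,L^+)\to S$. Lemma 3 gives $t\colon\operatorname{Spa}(L,L^+)\to T$ and an $L$-point of $S\times_MT$ over $(s,t)$. This point extends to $\operatorname{Spa}(L,L^+)$, because $S\times_MT\to S\times T$ is finite. Thus the affinoid $T\times_MN$ surjects onto $N$. ∎

## 5. Weakly Kähler spaces

In proving Theorem B we may replace $k$ by a finite extension. Indeed, taming volumes persist under finite extensions. Conversely, let $k'/k$ be finite and normal, and let $w'$ be taming on $X_{k'}$. Set
$$w=\sum_{\gamma\in\operatorname{Aut}(k'/k)}w'\circ\gamma .$$
This is a volume on $X$, since $\operatorname{Aut}(k'/k)$ permutes transitively the components of $S_{k'}$ for connected $S$. As $w\ge w'$, its bounded loci are quasi-compact. So $w$ is taming by Theorem A.

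**Proof of Theorem B(1).** Let $(\mathfrak X,\omega)$ be as in the definition. A geometric stable map to $X_s$ has a degree $\deg_\omega$: on each component of the source, use $\omega_D$ for any $D$ containing its image. Compatibility makes the choice irrelevant.

*The degree is locally constant on $M_s$.* It suffices to check families over a discrete valuation ring. The closure of each component of the generic fibre maps to a single $D$, so its degree is preserved under specialization.

*The locus $\deg_\omega\le A$ is quasi-compact.* Choose very ample classes $H_D$ and $\varepsilon>0$ with every $\omega_D-\varepsilon H_D$ ample. A stable map in this locus has $a\le A/\varepsilon$ nonconstant components, each of $H_D$-degree at most $A/\varepsilon$.

In the identity $\sum_v(2g_v-2+\operatorname{val}v)=2g-2+n$, each contracted component contributes at least $1$ and each other component at least $-2$. So there are at most $2g-2+n+2a$ contracted components, and finitely many dual graphs occur. The locus is thus covered by the images of finitely many closed substacks of products of the stacks in (F1).

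*The degree of the reduction is locally constant on $M$.* Take a family over a connected affinoid $S$. By the above, $\deg_\omega$ takes countably many values $d$ on $M_s$, and each level set is open, closed and quasi-compact. Cover the level set of $d$ by finitely many formal charts mapping into it, with total generic fibre $T_d$.

By Lemmas 1–3, the Berkovich points of $S$ whose reduction has degree $d$ form the image of the affinoid $S\times_MT_d$. This set is compact. So the Berkovich space of $S$ is a countable disjoint union of closed sets, indexed by $d$. It is compact, connected and Hausdorff. By Sierpiński's theorem [En, 6.1.27], only one of these sets is nonempty.

*The degree is linear in cycles.* Let $Y\subset X_L$ be a reduced curve with flat closure $\mathfrak Y$. There is a real combination of line bundles on $\mathfrak Y_s$ having the same degree as $\omega$ on each component. As in (F2), it lifts to a real combination $\Lambda$ on $\mathfrak Y$. For every stable map $f$ into $Y$ we get $\deg_\omega\operatorname{red}(f)=\deg f^*\Lambda$, which is linear in $f_*[C]$.

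For a curve $E$ with normalization $\nu$, put $w(E)=\varepsilon^{-1}\deg_\omega\operatorname{red}(\nu)$. The reduction is nonconstant, so $w(E)\ge1$. We have shown that $w$ is a volume and that maps of bounded volume have bounded reductions. Theorem A finishes the proof. ∎

## 6. Surfaces

Proper curves are projective, hence weakly Kähler. So let $X$ be a smooth proper geometrically connected surface. We need the following rigid form of results of Kodaira; compare [Ue] and [Mi]. We include the classical arguments, in a form valid in every characteristic.

**Lemma 4.** After a finite extension of $k$, one of the following holds:

- (a) $X$ is projective;
- (b) $X$ contains only finitely many curves;
- (c) there is a flat map $\pi\colon X\to\Gamma$ onto a smooth projective curve, with geometrically connected fibres, which contracts every curve.

*Proof.* First let $G>0$ be a divisor with $G\cdot E>0$ for each of its components $E$. Then $\mathcal O(G)|_G$ is ample. For large $m$, the maps $H^1(X,(m-1)G)\to H^1(X,mG)$ are therefore surjective, and hence eventually bijective. So $H^0(X,mG)\to H^0(G,mG)$ is onto, and $mG$ is globally generated, for $m\gg0$.

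*Claim: if an effective divisor has positive square, then $X$ is projective.*

The Perron–Frobenius theorem, applied to the intersection matrix of its components, gives a divisor $G$ as above. Let $X\to Y$ be the Stein factorization of the map defined by $mG$. Since $G^2>0$, the space $Y$ is a projective surface, and only finitely many curves $E_i$ are contracted.

Pull back an ample divisor passing through their images. Write the pullback as $P=P'+Z$, where $Z$ is the contracted part. Then $Z\cdot E_i=-P'\cdot E_i\le0$, with strict inequality somewhere on each connected component of $\bigcup E_i$. So the matrix $(E_i\cdot E_j)$ is negative definite. Hence there is an effective contracted divisor $Z'$ with $Z'\cdot E_i<0$ for all $i$.

For $m\gg0$, the divisor $mP-Z'$ is effective and positive on every curve. By the first paragraph, a multiple of it defines a finite map to projective space. This proves the claim.

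Now assume that (a) and (b) fail. Take a sum $D$ of $r\ge h^1(\Omega_X^1)+3$ distinct curves. The logarithmic differentials of their local equations give $r$ independent sections of $\Omega^1(D)/\Omega^1$. So $\Omega^1(D)$ has three independent sections $s_1,s_2,s_3$.

Either $s_1\wedge s_2$ and $s_1\wedge s_3$ are independent, or the kernel of $s_1\wedge-$ has two independent sections. That kernel is reflexive of rank one, hence invertible. In both cases some line bundle has two independent sections. Removing their common divisor gives an effective divisor $D_0$ moving in a pencil with finitely many base points.

In particular $D_0\cdot E\ge0$ for every curve $E$. If $D_0\cdot E>0$ for some $E$, then $(mD_0+E)^2>0$ for large $m$, and $X$ would be projective. So $D_0\cdot E=0$ for all $E$. The pencil therefore has no base points and contracts all curves. Its Stein factorization gives (c). ∎

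**Proof of Theorem B(2).** Case (a) follows from B(1).

In case (b), let $Y$ be the union of all curves and set $w(E)=1$. A family of nonconstant stable maps over a reduced base factors through the projective curve $Y$. The coefficients of $f_*[C]$ are degrees of pullbacks of line bundles on $Y$, so $w$ is a volume. The closure of $Y$ in a formal model has an ample line bundle, and bounding $w$ bounds the degree for that bundle. So the reductions are bounded by (F1), and Theorem A applies.

In case (c), choose a flat formal model $\mathfrak X\to\mathfrak G$ of $\pi$. By (F2) there is an étale cover by finitely many connected affines $\mathfrak G_j\to\mathfrak G$, with relatively ample line bundles $\Lambda_j$ on $\mathfrak X\times_{\mathfrak G}\mathfrak G_j$. Let $c$ be the maximum of their degrees on fibres. Each $\Lambda_j$ has positive degree on every component of a rigid fibre, because reductions of nonconstant maps are nonconstant.

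For $b\in\Gamma(\bar k)$, write the fibre as $F_b=\sum m_iE_i$, and set
$$\mu(b)=\sum m_i\le c,\qquad w(E_i)=c/\mu(b)\ge1 .$$
Thus $w(F_b)=c$ for every $b$.

We check that $w$ is a volume. It is Galois invariant, so it suffices to consider a family over a reduced, geometrically connected base $S$. The composite $\pi\circ f$ factors through a map $b\colon S\to\Gamma$. If $b$ is constant, the cycle $Z_s=f_{s*}[C_s]$ is constant, as in case (b).

Suppose $b$ is nonconstant. For any curve $E$, the number $Z_s\cdot E=\deg f_s^*\mathcal O(E)$ is independent of $s$. It vanishes when $b(s)\ne\pi(E)$, so it always vanishes. Zariski's lemma on connected fibres now gives $Z_s=r(s)F_{b(s)}$ with $r(s)\in\mathbb Q$. On the étale cover of $S$ induced by the $\mathfrak G_j$, we have
$$r(s)=\frac{\deg f_s^*\Lambda_j}{\Lambda_j\cdot F_{b(s)}},$$
which is locally constant. So $w(f_s)=c\,r(s)$ is constant.

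Finally, if $f_*[C]=\sum n_iE_i$, then $\deg f^*\Lambda_j\le c\sum n_i\le c\,w(f)$. Thus maps of bounded volume reduce to maps of bounded degree into fibres of finitely many projective morphisms. These are bounded by (F1), and Theorem A applies. ∎

## 7. Cohomological dimension

Let $X$ be smooth with a taming volume $w$. Put $N=M_{w\le A}$, where $\operatorname{char}k=0$ or $\operatorname{char}k=p>A$.

**Lemma 5.**

1. At every $L$-point of a family in $N$, the map is generically unramified on each nonconstant component.
2. If $2g-2+n>0$, then at every $\bar k$-point the kernel of $\operatorname{Aut}(C,f)\to\operatorname{Aut}(C^{\mathrm{st}})$ has order invertible in $k$.

*Proof.* Only characteristic $p$ needs an argument. At a $\bar k$-point, all coefficients of $f_*[C]$ are less than $p$. So each nonconstant component is separable over its image, which proves (1) at these points.

For a family with projective source over $\operatorname{Sp}R$, consider the algebraic projection $C\times_{X_R}C\to C$ from Lemma 1. Let $O\supset O'$ be the open sets of points $c\in C$ such that this projection is quasi-finite, respectively unramified, at $(c,c)$. Assertion (1) fails exactly where the fibre of $O\smallsetminus O'$ has dimension one. This is a constructible subset of $\operatorname{Spec}R$ without closed points, so it is empty.

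For (2), let $\gamma$ be an element of the kernel with $\gamma^p=1$. It permutes the fewer than $p$ preimages of a general point of each image curve, so it fixes them. Hence it is the identity on all nonconstant components.

Mark three general points on each such component. Then $\gamma$ is an automorphism of a stable pointed curve, and it becomes trivial when the new markings are forgotten. The forgetful map $\overline M_{g,n+r}\to\overline M_{g,n}$ is representable, so $\gamma=1$. ∎

**Lemma 6.** $N$ has an étale cover by an affinoid.

*Proof.* We adapt the rigidification by divisors of [FP]. The divisors must be defined over $k$, even for stable maps at non-rigid points.

Let $(C,f)$ be the fibre of a family in $N$ at an $(L,L^+)$-point, and let $D$ be the normalization of a nonconstant component. The stable model of $f|_D$ has a nonconstant component in its special fibre. Let $\xi\in D$ be the corresponding Berkovich point and $y\in X$ its image. Some function $h_0$ on an affine open of $\mathfrak X$ is nonconstant on that component.

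Since $X$ is a good Berkovich space, there is a function $h$ on a Berkovich open neighbourhood $X'$ of $y$ with $|h-h_0|(y)<1$. By Lemma 5(1), a small perturbation of $h$ ensures that $d(h\circ f)\ne0$ near $\xi$.

Choose a small affine open of the component, and let $D'\subset f^{-1}(X')$ be the affinoid lying over it. On $D'$ the function $h\circ f$ has norm one and nonconstant reduction. Its image therefore contains all but finitely many residue discs of the unit disc. In particular it takes infinitely many values in $k^{\mathrm{sep}}$, while it has only finitely many critical points.

So we can find three non-special points $p_j$ of $D$, and separable polynomials $P_j\in k[t]$, such that $u_j=P_j(h)$ pulls back to a function with a simple zero at $p_j$. Do this for every nonconstant component. We obtain $r$ points $p_j$, with functions $u_j$ on open sets $X'_j\subset X$.

Let $N'$ classify maps in $N$ with $r$ extra markings $p_j$ such that:

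- the source, with all its markings, is a stable curve;
- $f(p_j)\in X'_j$, and $u_j\circ f$ has a simple zero at $p_j$.

The map $N'\to N$ is étale by the Jacobian criterion. Our $(L,L^+)$-point lifts to $N'$: the markings extend by properness of the curve, and each $X_j'$ is stable under specialization.

By (F3), the pullback of $N'$ to an étale chart of $\overline M_{g,n+r}$ is a rigid space. These spaces form an étale cover of $N$. As $N$ is quasi-compact, finitely many affinoid opens suffice. ∎

**Lemma 7.** Let $\mathcal N$ be a rigid stack with finite diagonal and an étale cover $q\colon U\to\mathcal N$ by an affinoid. Suppose the stabilizers of its $\bar k$-points have order invertible in $k$. Then there is $d$ such that $H^i(\mathcal N,\mathcal F)=0$ for all coherent $\mathcal F$ and all $i\ge d$.

*Proof.* We use the alternating Čech resolution, as in [St, *Cohomology of Algebraic Spaces*]. Let $d$ bound the cardinality of the geometric fibres of $q$. Let $W_j$ be the complement of the diagonals in the $j$-fold fibre power of $U$ over $\mathcal N$. It is affinoid, since the fibre power is affinoid and the diagonals are open and closed.

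With $P=q_!\mathbb Z$, the Koszul complex
$$0\to\textstyle\bigwedge^dP\to\dots\to\bigwedge^1P\to\mathbb Z\to0$$
is exact on the étale site, as one sees on stalks. The sheaf $\bigwedge^jP$ is the $!$-pushforward of the sign sheaf along the representable étale map $[W_j/S_j]\to\mathcal N$. By acyclicity of affinoids,
$$\operatorname{Ext}^i(\textstyle\bigwedge^jP,\mathcal F)=H^i(S_j,\mathcal F(W_j)\otimes\mathrm{sgn}).$$
It suffices to show that these groups vanish for $i>0$.

Put $R=\mathcal O(W_j)$ and $G=S_j$. Let $\mathfrak m\subset R$ be a maximal ideal, with decomposition group $G_{\mathfrak m}$ and inertia group $I$. The group $I$ embeds in a stabilizer of $\mathcal N$, so $|I|$ is invertible. Choose $a\in R$ vanishing at the other conjugates of $\mathfrak m$, whose residue at $\mathfrak m$ has nonzero trace under $G_{\mathfrak m}/I$. Then $\sum_{\gamma\in G}\gamma(a)\notin\mathfrak m$.

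Hence the trace $R\to R^G$ is surjective. An element of trace one exhibits every equivariant $R$-module as a direct summand of a coinduced $G$-module. Such a module has no higher cohomology. ∎

## 8. Proof of Theorem C

Write $\mathbb RM_\tau=\mathbb R\overline M(X,\tau,\beta)$. Properness and coherent cohomological dimension depend only on its truncation, which is a closed substack of
$$\prod_v\overline M_{g(v),\operatorname{val}(v)}(X,\beta(v)).$$
So the truncation has finite diagonal and finite atlases $U_i\Subset U_i'$ by Theorem A. It has an étale affinoid cover by Lemma 6.

Let $S\to\overline M_\tau$ be an étale affinoid chart. The diagonal of $\overline M_\tau$ is finite, so $U_i'\times_{\overline M_\tau}S$ is finite over $U_i'\times S$. Hence
$$U_i\times_{\overline M_\tau}S\ \Subset_S\ U_i'\times_{\overline M_\tau}S,$$
and $\mathrm{st}$ is proper. The stabilizers of the base change to $S$ are products of the kernels in Lemma 5(2). By Lemma 7, $\mathrm{st}$ has finite coherent cohomological dimension.

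Since $\mathbb RM_\tau$ is derived lci and quasi-compact, its perfect complexes are bounded [PY, Corollary 2.9]. Their pushforwards are bounded and coherent, hence perfect on the smooth stack $\overline M_\tau$. So the invariants are defined, and $\mathrm{st}$ satisfies base change and the projection formula by (F5).

**Property 1.** We give a direct proof valid in every characteristic. For $\beta=0$ the truncation is the smooth stack $\iota\colon Z=X\times\overline M_\tau\hookrightarrow\mathbb RM_\tau$. The tangent complex relative to $\overline M_\tau$ restricts to $T_X\boxtimes R\pi_*\mathcal O$ [PY, §4.2]. Put $\mathcal E=T_X\boxtimes R^1\pi_*\mathcal O$. The Hurewicz isomorphism and the transitivity triangle give
$$\pi_1\mathcal O_{\mathbb RM_\tau}\cong\pi_2\mathbb L_{Z/\mathbb RM_\tau}\cong\mathcal E^\vee .$$

Locally, $\mathbb RM_\tau$ is the derived zero locus of finitely many functions on a smooth space [PY, Proposition 2.8]. As $Z$ is smooth, a change of basis turns these functions into a regular sequence followed by zeros. The Koszul complex then shows that multiplication $\bigwedge^i\pi_1\mathcal O\to\pi_i\mathcal O$ is an isomorphism.

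For a perfect complex $\mathcal P$, the Postnikov filtration of $\mathcal O$ therefore gives
$$[\mathcal P]=\iota_*\big([\iota^*\mathcal P]\cdot\lambda_{-1}(\mathcal E^\vee)\big)$$
in the Grothendieck group of bounded coherent complexes. Apply this to $\bigotimes\mathrm{ev}_i^*a_i$ and push forward.

The other properties follow from (F6) by the arguments of [PY, §8], which we recall.

**Property 2.** We have $\mathbb RM_{\tau_1\sqcup\tau_2}=\mathbb RM_{\tau_1}\times\mathbb RM_{\tau_2}$. Base change and the projection formula give the required Künneth formula.

**Property 3.** The map $c\colon\mathbb RM_\tau\to\mathbb RM_\sigma$ is the derived pullback of the diagonal of $X$ along the two new evaluation maps. So $c_*\mathcal O=(\mathrm{ev}\times\mathrm{ev})^*\Delta_*\mathcal O_X$. Apply the projection formula.

**Property 4.** The map $\Psi\colon\mathbb RM_\tau\to\overline M_\tau\times_{\overline M_\sigma}\mathbb RM_\sigma$ is a base change of the contraction of a universal curve to its stabilization. It satisfies $\Psi_*\mathcal O=\mathcal O$ and commutes with the remaining evaluation maps [PY, §5.4]. Apply the projection formula to $\Psi$, and base change to $\mathrm{st}_\sigma$.

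**Property 5.** Let $Q=\overline M_\tau\times_{\overline M_\sigma}\mathbb RM_{\tilde\sigma}$. By [PY, §5.5], the natural finite maps $\rho\colon\mathbb R\overline M(X,\tau',\beta')\to Q$ satisfy
$$[\mathcal O_Q]=\sum_l(-1)^{l+1}\sum_{(\tau',\beta')}\rho_*[\mathcal O].$$
The sum is finite because $Q$ is quasi-compact. Multiply by $\bigotimes\mathrm{ev}_i^*a_i$ and push forward to $\overline M_\tau$. Base change for $\mathrm{st}_{\tilde\sigma}$ and $\Omega$ identifies the left side with $\Phi^*\Omega_*K_{\tilde\sigma,\beta}(a)$. The projection formula identifies the right side with the required sum. ∎

## 9. Two examples

**A surface with no Kähler structure.** Let $k=\mathbb C((t))$, and let $X=(\mathbb A^2\smallsetminus0)/t^{\mathbb Z}$ be the Hopf surface. Let $E$ be the curve $x=0$. Suppose an snc model, with special fibre $\sum m_iD_i$, carries compatible ample classes $\omega_i$.

The space $X$ deformation retracts onto the dual complex of the model. So the covering $\mathbb A^2\smallsetminus0\to X$ is trivial over the formal neighbourhood of each $D_i$. There, $x$ is defined up to a power of $t$, and its divisor has the form $\bar E+\sum_jm_j\varphi_jD_j$. The differences $\varphi_j-\varphi_i$ for adjacent components are well defined. Restricting to $D_i$ gives
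$$\omega_i\cdot\bar E|_{D_i}+\sum_{j\ne i}m_j(\varphi_j-\varphi_i)\,\omega_i\cdot(D_i\cap D_j)=0 .$$

Multiply by $m_i$ and sum over $i$. The double sum cancels by antisymmetry, leaving $\sum_i m_i\,\omega_i\cdot\bar E|_{D_i}=0$. This contradicts ampleness. So [Yu] and [PY] do not apply to $X$, whereas Theorems B and C do.

**Proof of Theorem D.** We use a mapping torus, by analogy with familiar non-Kähler complex manifolds.

Embed a Tate curve over $k$ as a plane cubic with origin at a flex. Choose nine distinct $k$-points with sum zero, such that $p_2-p_1$ has infinite order. They are the base points of a pencil of cubics. Blowing them up gives a relatively minimal elliptic surface $F$, whose exceptional curves $E_1,\dots,E_9$ are sections.

Translation by $E_2-E_1$ extends to an automorphism $\phi$ of $F$. The $(-1)$-curves $\phi^m(E_1)$, $m\in\mathbb Z$, are distinct, so their classes are distinct. For $q\in k$ with $0<|q|<1$, set
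$$X=(\mathbb G_m^{\mathrm{an}}\times F^{\mathrm{an}})/\mathbb Z,\qquad 1\cdot(z,y)=(qz,\phi(y)).$$
This is a locally trivial $F$-bundle over the Tate curve $\mathbb G_m^{\mathrm{an}}/q^{\mathbb Z}$, so it is a smooth proper threefold.

Genus zero curves map to fibres, and so
$$\overline M_{0,3}(X)=\big(\mathbb G_m^{\mathrm{an}}\times\overline M_{0,3}(F^{\mathrm{an}})\big)/\mathbb Z .$$
Let $P\cong\overline M_{0,3}(\mathbb P^1,1)^{\mathrm{an}}$ be the component of class $[E_1]$. Its translates under $\phi$ are pairwise disjoint. Hence $\mathbb G_m^{\mathrm{an}}\times P$ is a connected component of $\overline M_{0,3}(X)$.

The bundle $T_X|_{E_1}$ has a filtration with quotients $\mathcal O(2)$, $\mathcal O(-1)$ and $\mathcal O$. So $H^1(f^*T_X)=0$ on this component, and its derived structure is trivial. Its ring of functions contains $\mathcal O(\mathbb G_m^{\mathrm{an}})$, which is infinite-dimensional. Since $\overline M_{0,3}$ is a point, $\mathrm{st}_*\mathcal O$ is not coherent for the class containing this component. ∎
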